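\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\dd}{\,\textup{d}}

\title[Weakly coupled strongly damped waves]{The critical curve and the lifespan for weakly coupled systems of strongly damped wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strongly damped wave equation describes waves in Kelvin--Voigt solids and thermoviscous fluids. We consider two wave equations in two or three space dimensions, coupled through the powers $|v|^p$ and $|u|^q$, at least one of which is strongly damped. We determine all pairs $(p,q)$ for which small data lead to global solutions, without symmetry assumptions and for arbitrary propagation speeds. The critical curve consists of four algebraic arcs if both equations are damped and of three if only one is. In both cases, the curve itself belongs to the blow-up region. Below the curve, we identify the exact exponent of the lifespan. The analysis rests on matching upper and lower bounds which show that the height of a viscous wave front at time $t$ is governed by the source emitted up to time $\sqrt t$.
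\end{abstract}
\maketitle

\section{Introduction}

Adding viscosity to the constitutive law of an elastic or acoustic medium leads to the strongly damped wave operator $\partial_t^2-c^2\Delta-\nu\Delta\partial_t$. Unlike friction, viscosity does not turn waves into diffusion. The front continues to travel with speed $c$, but spreads over a layer of thickness $\sqrt t$. We study how this spreading affects the weakly coupled system
\begin{equation}\label{system}
\left\{\begin{aligned}
&L_1u:=u_{tt}-c_1^2\Delta u-\nu_1\Delta u_t=|v|^p,\\
&L_2v:=v_{tt}-c_2^2\Delta v-\nu_2\Delta v_t=|u|^q,\\
&(u,u_t,v,v_t)\vert_{t=0}=\eps\,(u_0,u_1,v_0,v_1)
\end{aligned}\right.
\end{equation}
in $\R^n$, $n\in\{2,3\}$. Here $p,q>1$, $c_j>0$, $\nu_j\ge0$, $\eps>0$, and the data belong to $C_c^\infty(\R^n)$. Our goal is to find the critical curve, which separates the pairs $(p,q)$ for which all small data give global solutions from those for which arbitrarily small data can blow up.

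For a single inviscid equation, this question was answered by John~\cite{John} and Glassey~\cite{Glassey}. For the inviscid system, the condition for global existence is
\begin{equation}\label{DGM}
\tfrac{n-1}{2}(pq-1)>\max\{p+2+\tfrac1q,\ q+2+\tfrac1p\};
\end{equation}
see Del Santo, Georgiev, and Mitidieri~\cite{DGM}, and \cite{AKT,KO} for the critical case. The curve is also known when both equations have frictional damping~\cite{SW,NW}. The coupling of a frictionally damped and an undamped equation, known as Nakao's problem, has recently been treated in three and two dimensions in~\cite{GK,Nakao2}.

Less is known in the viscous case. Linear decay estimates go back to~\cite{Ponce,Shibata}. For the single equation, D'Abbicco and Reissig~\cite{DR} obtained global existence for $p>1+\frac3{n-1}$ and blow-up for $p\le1+\frac2{n-1}$. The recent work~\cite{Radial} links the threshold for radial data in high dimensions to the Strauss exponent. To our knowledge, no matching conditions for existence and blow-up are available for \eqref{system} with $p\neq q$ once one of the viscosities is positive.

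The difficulty is that away from the diagonal, one component decays more slowly than a free wave, and the size of this loss must be known exactly. An $L^1$--$L^p$ estimate lets all of the source emitted before time $t$ act as if it were concentrated at one point. In fact, only the part emitted before time $\sqrt t$ acts in this way, while later emissions are spread over a wider region. The competition between the front and this wake produces the different arcs of the critical curve.

Table~\ref{tab} collects our results on the curve. Whenever one of the listed inequalities fails, even with equality, there are arbitrarily small data whose solution blows up. Theorem~\ref{Thm:lifespan} complements this with the exponent of the lifespan.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|l|l|}
\hline
Viscosities & $n$ & Small data global existence if and only if & Result\\
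\hline\hline
$\nu_1,\nu_2>0$ & 3 & $3p(q-1)>8$, \ $p(3q-1)>14$ & Theorem~\ref{Thm:both}\\
(with $p\ge q$) & 2 & $p(q-2)>4$, \ $p(3q-4)>20$ & \\
\hline
$\nu_1=0<\nu_2$ & 3 & $p(q-1)>3+\frac1q$, \ $pq>5+\frac2q$, \ $3q(p-1)>8$ & Theorem~\ref{Thm:one}\\
 & 2 & $p(q-2)>5+\frac2q$, \ $p(q-1)>8+\frac4q$, \ $q(p-2)>4$ & \\
\hline
\end{tabular}
\medskip
\caption{Critical curves for system \eqref{system}}\label{tab}
\end{table}

For $p=q$, the first two rows return the thresholds $7/3$ and $10/3$ of the single equation, for which we claim no priority. Our proofs use the positivity of the fundamental solution, and we do not treat $n\ge4$. Several of the tools are classical: the subordination principle for viscoelastic waves~\cite[Ch.~4]{Pruss}, weighted pointwise estimates as in~\cite{John,Glassey}, a loss of decay in one component as in~\cite{NW}, and rescaled test functions~\cite{MP}.

Section~\ref{Sec:prelim} describes the fundamental solution and outlines the strategy. Upper bounds are derived in Section~\ref{Sec:upper} and lower bounds in Section~\ref{Sec:lower}. Section~\ref{Sec:main} combines them into the main theorems. The proof of the kernel estimate is given in Appendix~\ref{App}.

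\section{Viscous waves as averages of inviscid waves}\label{Sec:prelim}

\subsection{Notation}
Throughout, we set
\[
m=\frac{n-1}{2},\qquad \bar c=2\max\{c_1,c_2\},\qquad
\theta_j=\begin{cases}1/2&\text{if }\nu_j>0,\\ 0&\text{if }\nu_j=0.\end{cases}
\]
We write $x\lesssim y$ if $x\le Cy$, and $x\sim y$ if also $y\lesssim x$. Unless stated otherwise, constants may depend on the coefficients, the exponents, and $(u_0,u_1,v_0,v_1)$, but not on $\eps$ or on the time horizon. When estimating solutions of the $j$th equation, we may assume $c_j=1$ by rescaling $x$.

\subsection{The fundamental solution}
Let $W(\sigma)$ be the fundamental solution of $\partial_t^2-\Delta$ at time $\sigma$. It is the uniform measure of mass $\sigma$ on the sphere $|x|=\sigma$ if $n=3$, and has density $\frac1{2\pi}(\sigma^2-|x|^2)^{-1/2}$ on the disc $|x|<\sigma$ if $n=2$. In both cases $W(\sigma)\ge0$ is radial, has total mass $\sigma$, and satisfies
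\begin{equation}\label{Wmass}
W(\sigma)\big(\{\sigma-\ell\le|x|\le\sigma\}\big)\ge\sigma^m\ell^{1-m},\qquad 0<\ell\le\sigma.
\end{equation}
If $F=F(|y|)$ and $r=|x|>0$, then $(W(\sigma)*F)(x)=\int_0^\infty\calR(\sigma,r,\rho)F(\rho)\dd\rho$, where
\begin{equation}\label{Rbound}
\calR=\frac{\rho}{2r}\,\mathbf 1_{\{|r-\rho|\le\sigma\le r+\rho\}}\quad(n=3),\qquad
0\le\calR\le\frac{\rho}{\sqrt{|(r+\rho)^2-\sigma^2|}}\quad(n=2).
\end{equation}
To check the second bound, put $\alpha=\sigma^2-r^2-\rho^2$ and $\beta=2r\rho$. Then $\calR$ is $\rho/\pi$ times the integral of $(\alpha+\beta\cos\varphi)^{-1/2}$ over those $\varphi\in(0,\pi)$ for which the bracket is positive. The bound is clear if $|\alpha|\ge\beta$. Otherwise, with $z_0=-\alpha/\beta$, the integral equals
\[
\frac1{\sqrt\beta}\int_{z_0}^1\frac{\dd z}{\sqrt{(z-z_0)(1-z)(1+z)}}\le\frac{\pi}{\sqrt{\beta(1+z_0)}}=\frac\pi{\sqrt{\beta-\alpha}}.
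\]

Now let $K(t)$ be the fundamental solution of $\partial_t^2-\Delta-\nu\Delta\partial_t$.

\begin{lemma}\label{Lem:sub}
Let $\nu>0$. There exist a continuous function $k\ge0$ on $(0,\infty)^2$ and $c_0>0$ such that
\begin{equation}\label{sub}
K(t)=\int_0^\infty k(t,\sigma)W(\sigma)\dd\sigma,\qquad
k(t,\sigma)\lesssim\frac1{\sqrt{1+t+\sigma}}\exp\Big(-\frac{c_0(t-\sigma)^2}{1+t+\sigma}\Big).
\end{equation}
\end{lemma}

For $\nu=0$, we read $k(t,\sigma)\dd\sigma$ as the Dirac mass at $\sigma=t$. We put $\theta=1/2$ if $\nu>0$ and $\theta=0$ if $\nu=0$.

\begin{lemma}\label{Lem:k}
Let $\nu\ge0$. The following statements hold.
\begin{itemize}
\item[(i)] $\int k(t,\sigma)\dd\sigma\lesssim1$ and $\int\sigma k(t,\sigma)\dd\sigma=t$.
\item[(ii)] There is $C_0$ such that $\int_{|\sigma-t|\le C_0t^\theta}\sigma k(t,\sigma)\dd\sigma\ge t/2$ for $t\ge1$.
\item[(iii)] For fixed $N$ and all $\Lambda\ge\max\{1,t\}$, $\int_{|\sigma-t|\ge\Lambda/8}(\Lambda+\sigma)^Nk(t,\sigma)\dd\sigma\lesssim\Lambda^{-3}$.
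\item[(iv)] For fixed $c>0$, the image of the measure $k(t,\sigma)\dd\sigma\dd t$ under $(t,\sigma)\mapsto\sigma+ct$ has a bounded density.
\end{itemize}
\end{lemma}

\begin{proof}
Everything is obvious for $\nu=0$, so let $\nu>0$. The identity in (i) expresses that $K(t)$ has mass $t$. Substituting $\sigma=t+\eta\sqrt{1+t}$ in \eqref{sub} gives
\[
k\dd\sigma\lesssim \exp\Big(-\frac{c_0\eta^2}{2+|\eta|}\Big)\dd\eta,\qquad \sigma\le(1+t)(1+|\eta|).
\]
This proves the bound in (i) and, together with the identity, (ii). On the set in (iii), we have $1+t+\sigma\lesssim|t-\sigma|$, so $k$ decays exponentially in $|t-\sigma|$. The density in (iv) is $\int_0^{z/c}k(t,z-ct)\dd t$. On this segment $1+t+\sigma\sim1+z$ and $t-\sigma=(1+c)t-z$, so the integral is bounded by \eqref{sub}.
\end{proof}

\subsection{Mild solutions}
Let $K_j$ be the fundamental solution of $L_j$ and set
\[
\calK_jF(t)=\int_0^tK_j(t-s)*F(s)\dd s.
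\]
The operator $\calK_j$ preserves positivity and acts on bounded continuous functions, with
\begin{equation}\label{Linf}
\|\calK_jF(t)\|_{L^\infty}\le\int_0^t(t-s)\|F(s)\|_{L^\infty}\dd s.
\end{equation}
Denote by $u^{\rm lin}$ and $v^{\rm lin}$ the solutions of the homogeneous equations with data $(u_0,u_1)$ and $(v_0,v_1)$. If $\chi\in C_c^\infty(\R)$ equals one near $t=0$, then
\begin{equation}\label{ulin}
u^{\rm lin}=\chi\,(u_0+tu_1)-\calK_1L_1\big[\chi\,(u_0+tu_1)\big].
\end{equation}
A solution of \eqref{system} on $[0,T]$ is a bounded continuous pair satisfying
\begin{equation}\label{mild}
u=\eps u^{\rm lin}+\calK_1|v|^p,\qquad v=\eps v^{\rm lin}+\calK_2|u|^q.
\end{equation}
It solves \eqref{system} in the sense of distributions. By \eqref{Linf} and Picard iteration, there is a unique maximal solution on $[0,T_\eps)$, and it is unbounded if $T_\eps<\infty$.

We say that \emph{small data global existence} holds if, for every choice of $(u_0,u_1,v_0,v_1)$, we have $T_\eps=\infty$ for all small $\eps$. We call the data \emph{positive} if $u_0=v_0=0$ and $u_1,v_1\ge0$, with neither of the latter vanishing identically. In that case $u^{\rm lin}=K_1(t)*u_1$, $v^{\rm lin}=K_2(t)*v_1$, and $u,v\ge0$.

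\subsection{General strategy}
The following heuristic explains the exponents used below. Suppose that the total source received by $u$ up to time $t$ is of size $t^a$. At distance $\ell\in[t^{\theta_1},t]$ behind the front, we then expect $u\approx t^{-m}\ell^{a-m}$. The layer with $\ell=t^\vartheta$ therefore passes on to $v$ a total source of size $t^{g_q^\vartheta(a)}$, where
\begin{equation}\label{g}
g_q^\vartheta(a)=n-mq+\vartheta\big(1+q(a-m)\big).
\end{equation}
The dominant layer is either the front, $\vartheta=\theta_1$, or the wake, $\vartheta=1$. Since the data contribute the exponent $0$, we define
\begin{equation}\label{G}
G_1(a)=\max\{0,\,g_q^{\theta_1}(a),\,g_q^1(a)\},\qquad G_2(b)=\max\{0,\,g_p^{\theta_2}(b),\,g_p^1(b)\}.
\end{equation}
These maps are continuous and nondecreasing. We will show that they govern both the upper and the lower bounds.

\section{Upper bounds and global existence}\label{Sec:upper}

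\subsection{A weighted estimate for the linear problem}
For $a\ge0$ and $r=|x|$, set $\Lambda=1+t+r$ and
\[
\ell_j=\Lambda^{\theta_j}+|c_jt-r|,\qquad
\Phi_{j,a}(t,r)=\begin{cases}\Lambda^{-m}\ell_j^{\,a-m}&\text{if }a\le m,\\ \Lambda^{a-2m}&\text{if }a>m.\end{cases}
\]
On a finite horizon $T\ge1$, we use the truncated weights
\[
\Psi_{j,a}(t,x)=\Phi_{j,a}\big(t,\min\{|x|,\bar cT\}\big),\qquad 0\le t\le T.
\]
They satisfy $\Lambda^{-2m}\lesssim\Psi_{j,a}\lesssim\Lambda^a$, and $\Psi_{j,a}\sim T^{a-2m}$ for $|x|\ge\bar cT$. In particular, $\Psi_{j,a}\sim\Phi_{j,a}$ on every set $\{\Lambda\le CT\}$. Moreover,
\begin{equation}\label{compare}
\Psi_{j,a'}\lesssim T^{a'-a}\,\Psi_{j,a},\qquad 0\le a\le a'.
\end{equation}

\begin{proposition}\label{Prop:lin}
Let $b\ge0$ and $a>G_2(b)$. Then, uniformly in $T\ge1$,
\[
\calK_1\big(\Psi_{2,b}^p\big)\lesssim\Psi_{1,a}\qquad\text{on }[0,T]\times\R^n.
\]
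Furthermore, $|u^{\rm lin}|\lesssim\Psi_{1,a}$ for every $a>0$. The analogous statements hold for $\calK_2$ and $v^{\rm lin}$.
\end{proposition}

\begin{proof}
Take $c_1=1$ and write $c=c_2$ and $F=\Psi_{2,b}^p$. Fix $(t,x)$, where by continuity we may assume $r=|x|>0$. Let $\Lambda$ and $\ell=\ell_1\le2\Lambda$ refer to this point. We have
\begin{equation}\label{repr}
\calK_1F(t,x)=\int_0^t\!\int_0^\infty\!\!\int_0^\infty k(t-s,\sigma)\,\calR(\sigma,r,\rho)\,F(s,\rho)\dd\rho\dd\sigma\dd s,
\end{equation}
and only $|\rho-r|\le\sigma$ contributes.

\smallskip
\noindent\emph{Tails.} Since $F\lesssim(\Lambda+\sigma)^{pb}$ and $\int\calR\dd\rho=\sigma$, Lemma~\ref{Lem:k}(iii) bounds the part of \eqref{repr} with $|t-s-\sigma|\ge\Lambda/8$ by $C\Lambda^{-2}\lesssim\Psi_{1,a}$. From now on we restrict to
\begin{equation}\label{core}
|t-s-\sigma|<\Lambda/8,
\end{equation}
which implies $1+s+\rho\le3\Lambda$.

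If $\Lambda\ge C_1T$ with $C_1$ large, then $r\ge\bar cT$ and $\rho\ge r-t-\Lambda/8\ge\bar cT$. By Lemma~\ref{Lem:k}(i), the contribution is then bounded by a multiple of
\[
T^{2+p(b-2m)}=T^{g_p^1(b)-2m}\lesssim\Psi_{1,a}.
\]
We may thus assume $\Lambda\le C_1T$ and replace the weights $\Psi$ by $\Phi$.

\smallskip
\noindent\emph{Dyadic decomposition.} For $P=2,4,8,\ldots$ with $P\le6\Lambda$, let $F_P$ be the restriction of $F$ to $\{P/2\le1+s+\rho<P\}$. Then $F_P(s,\rho)\lesssim f_P(cs-\rho)$, where $f_P$ is supported in $|\lambda|\le(1+c)P$ and is given there by
\[
f_P(\lambda)=P^{-mp}(P^{\theta_2}+|\lambda|)^{p(b-m)}\quad\text{if }b\le m,\qquad
f_P(\lambda)=P^{p(b-2m)}\quad\text{if }b>m.
\]
Fix $a'\in(G_2(b),a)$. Integrating in $\lambda$ gives
\begin{equation}\label{MP}
M_P:=P^n\|f_P\|_{L^1(\R)}\lesssim P^{G_2(b)}\log P\lesssim P^{a'}.
\end{equation}
We claim that the contribution $I_P$ of $F_P$ satisfies
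\begin{equation}\label{IP}
I_P\lesssim M_P\,\Lambda^{-m}(P+\ell)^{-m}.
\end{equation}

\smallskip
\noindent\emph{Early sources: $P\le\ell/16$.} Here $\ell\ge32$ and $P\le\Lambda/8$, so \eqref{core} yields $r+\sigma\ge\Lambda/2$. Since $\iint F_P\dd\rho\dd s\lesssim P\|f_P\|_{L^1}$, it suffices to show for $s,\rho\le P$ that
\begin{equation}\label{early}
\int k(t-s,\sigma)\calR(\sigma,r,\rho)\dd\sigma\lesssim P^{2m}\Lambda^{-m}\ell^{-m},
\end{equation}
the integral being taken over \eqref{core}. Let $J$ be the set of those $\sigma$ in \eqref{core} for which $|r+\rho-\sigma|\le\ell/4$. Outside $J$, \eqref{Rbound} gives $\calR=0$ if $n=3$ and $\calR\lesssim P(\Lambda\ell)^{-1/2}$ if $n=2$. This part obeys \eqref{early} by Lemma~\ref{Lem:k}(i).

On $J$, we have
\[
|t-s-\sigma|\ge|t-r|-\tfrac38\ell=\tfrac58\ell-\Lambda^{\theta_1},\qquad \tfrac38\Lambda\le1+(t-s)+\sigma\le3\Lambda.
\]
If $\nu_1=0$, then $J$ does not contain $t-s$ and contributes nothing. If $\nu_1>0$, then \eqref{sub} gives
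\[
k(t-s,\sigma)\lesssim\big(\sqrt\Lambda+|t-s-\sigma|\big)^{-1}\lesssim\ell^{-1}\qquad\text{on }J.
\]
Moreover, $\int_J\calR\dd\sigma\lesssim P^{2m}\Lambda^{-m}\ell^{1-m}$. For $n=2$, this is immediate from \eqref{Rbound}. For $n=3$, the integral is at most $\rho^2/\max\{r,\rho\}$, and it vanishes unless $3\max\{r,\rho\}\ge r+\sigma\ge\Lambda/2$ for some $\sigma\in J$. This proves \eqref{early}.

\smallskip
\noindent\emph{Late sources: $P>\ell/16$.} Now $t\le r+16P$, and hence $r+P\gtrsim\Lambda$. For $\rho\le P$, \eqref{Rbound} implies
\[
\calR(\sigma,r,\rho)\lesssim P^{2m}\Lambda^{-m}\,w(r+\rho-\sigma).
\]
Here $w(z)=|z|^{-1/2}$ if $n=2$, while $w=\frac1{2d}\mathbf 1_{[0,2d]}$ with $d=\min\{r,P\}$ if $n=3$. Substituting $\lambda=cs-\rho$, we find
\[
I_P\lesssim P^{2m}\Lambda^{-m}\int_\R f_P(\lambda)\bigg[\int_0^{\min\{t,P\}}\!\!\int_0^\infty k(t-s,\sigma)\,w(r+cs-\lambda-\sigma)\dd\sigma\dd s\bigg]\dd\lambda.
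\]
The argument of $w$ is a constant minus $\sigma+c(t-s)$. By Lemma~\ref{Lem:k}(i) and (iv), the bracket is therefore the integral of $w$ against a measure of mass $\lesssim P$ and density $\lesssim1$. It is $\lesssim1$ if $n=3$. If $n=2$, splitting at $|z|=P$ shows that it is $\lesssim P^{1/2}$. In both cases it is $\lesssim P^{1-m}$, and \eqref{IP} follows because $n=2m+1$.

\smallskip
\noindent\emph{Summation.} Recall that $0<a'<a$. The dyadic sum $\sum_{P\le6\Lambda}P^{a'}(P+\ell)^{-m}$ is $\lesssim\ell^{a-m}$ if $a\le m$ and $\lesssim\Lambda^{a-m}$ if $a>m$. By \eqref{MP} and \eqref{IP}, this proves the first estimate.

The second estimate follows from \eqref{ulin}. The source there is bounded and compactly supported, so we may apply the first estimate with $b=0$ and with $p$ replaced by a power so large that $G_2(0)=0$.
\end{proof}

\subsection{Existence for the nonlinear problem}
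Suppose that bounded continuous functions $\bar u,\bar v\ge0$ on $[0,T]\times\R^n$ satisfy
\begin{equation}\label{super}
\eps|u^{\rm lin}|+\calK_1\bar v^{\,p}\le\bar u,\qquad \eps|v^{\rm lin}|+\calK_2\bar u^{\,q}\le\bar v.
\end{equation}
By positivity, the Picard iterates for \eqref{mild}, started at zero, are bounded in modulus by $\bar u$ and $\bar v$. They converge by \eqref{Linf}. Thus $T_\eps\ge T$, $|u|\le\bar u$, and $|v|\le\bar v$.

\begin{proposition}\label{Prop:global}
Assume that there are $a,b>0$ with
\begin{equation}\label{feasible}
a>G_2(b),\qquad b>G_1(a).
\end{equation}
Then small data global existence holds, with $|u|\lesssim\eps\Phi_{1,a}$ and $|v|\lesssim\eps\Phi_{2,b}$.
\end{proposition}

\begin{proof}
Let $C$ be a common constant for the estimates of Proposition~\ref{Prop:lin}. Then $\bar u=2C\eps\Psi_{1,a}$ and $\bar v=2C\eps\Psi_{2,b}$ satisfy \eqref{super} as soon as $(2C\eps)^p\le\eps$ and $(2C\eps)^q\le\eps$. This condition does not involve $T$, so we may let $T\to\infty$.
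\end{proof}

\section{Lower bounds for positive data}\label{Sec:lower}

In this section, the data are positive. For $t<T_\eps$, we define
\[
N_u(t)=\int_{|x|\le\bar ct}u^q\dd x,\qquad N_v(t)=\int_{|x|\le\bar ct}v^p\dd x,
\]
and the nondecreasing functions
\[
A(t)=\eps\int u_1\dd x+\int_0^tN_v\dd s,\qquad B(t)=\eps\int v_1\dd x+\int_0^tN_u\dd s.
\]
Every statement below has a counterpart in which the two components are interchanged.

\subsection{The mass near the front}

\begin{lemma}\label{Lem:lower}
There are $\delta\in(0,1/4)$ and $\ell_*\ge1$, independent of $\eps$, such that
\begin{equation}\label{low1}
tN_u(t)\gtrsim t^{n-mq}\,\ell^{1-mq}A(\ell)^q\qquad\text{whenever }\max\{\ell_*,t^{\theta_1}\}\le\ell\le\delta t.
\end{equation}
If $\nu_1=0$, then in addition
\begin{equation}\label{low2}
tN_u(t)\gtrsim t^{n-mq}\sum_{\ell=2^i\in[\ell_*,\delta t]}\ell^{1-mq}\Big(\int_\ell^{2\ell}N_v\dd s\Big)^q.
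\end{equation}
\end{lemma}

\begin{proof}
Take $c_1=1$, so that $\bar c\ge2$. Choose $\ell_*$ so that the data are supported in $|y|\le\bar c\ell_*$. Consider a source point $(s,y)$ with $s\le\ell$ and $|y|\le\bar c\ell$. If $|t-s-\sigma|\le C_0(t-s)^{\theta_1}$, then $|\sigma-t|\le(C_0+1)\ell$. For small $\delta$, this gives $\sigma\sim t$ and $\ell\le\sigma$.

By \eqref{Wmass} and Lemma~\ref{Lem:k}(ii), the measure $K_1(t-s)$ centered at $y$ therefore gives mass $\gtrsim t^m\ell^{1-m}$ to the layer
\[
D=\big\{x:\ \big||x|-t\big|\le(C_0+2+\bar c)\ell\big\}.
\]
Since all terms in \eqref{mild} are nonnegative, $\int_Du(t)\dd x\gtrsim t^m\ell^{1-m}A(\ell)$. For small $\delta$, the layer lies in $\{|x|\le\bar ct\}$ and has volume $\lesssim t^{2m}\ell$. H\"older's inequality yields \eqref{low1}.

Now let $\nu_1=0$, $s\in[\ell,2\ell]$, $|y|\le2\bar c\ell$, and $\sigma=t-s$. Consider the points $z$ with
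\[
\sigma-\ell\le|z|\le\sigma,\qquad y\cdot z\le-\tfrac12|y||z|.
\]
The second condition admits at least a quarter of all directions. These points thus carry $W(\sigma)$-mass $\gtrsim t^m\ell^{1-m}$. For small $\delta$, we have $|z|\ge|y|$ and hence $|y+z|\le|z|$. It follows that $y+z$ belongs to
\[
D_\ell=\{x:\ \ell\le t-|x|\le(3+2\bar c)\ell\}.
\]
Therefore $\int_{D_\ell}u(t)\dd x\gtrsim t^m\ell^{1-m}\int_\ell^{2\ell}N_v\dd s$. For dyadic $\ell$, the sets $D_\ell$ have bounded overlap. Applying H\"older's inequality on each of them and summing gives \eqref{low2}.
\end{proof}

We use \eqref{low1} with $\ell=\delta t$, with $\ell=\sqrt t$, and, if $\nu_1=0$, with $\ell=\ell_*$. For $\vartheta\in\{\theta_1,\frac12,1\}$ and $t_*\le t<T_\eps$, with $t_*$ independent of $\eps$, this gives
\begin{equation}\label{step}
tN_u(t)\gtrsim t^{g_q^\vartheta(0)}A(\delta t^\vartheta)^q,\qquad
B(t)\gtrsim t^{g_q^\vartheta(0)}A\big(\tfrac\delta2t^\vartheta\big)^q.
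\end{equation}
The second bound is obtained by integrating the first over $[t/2,t]$. Note that $g_q^\vartheta(a)=g_q^\vartheta(0)+\vartheta qa$.

\subsection{A priori bounds}
Set
\[
a_*=2m-\frac{2(p+1)}{pq-1},\qquad b_*=2m-\frac{2(q+1)}{pq-1}.
\]

\begin{lemma}\label{Lem:test}
For $\ell_*\le t<T_\eps/2$, we have $A(t)\lesssim t^{a_*}$ and $B(t)\lesssim t^{b_*}$.
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to one on $[-1,1]$, and supported in $[-2,2]$. Put $\psi(s,x)=\chi(s/t)^N\chi(|x|/(\bar ct))^N$ with $1-3/N\ge\max\{1/p,1/q\}$. Since $t\ge1$,
\[
|\psi_{ss}-c_j^2\Delta\psi+\nu_j\Delta\psi_s|\lesssim t^{-2}\psi^{1-3/N}.
\]
Define
\[
\alpha=t^{-n-1}\Big(\eps\int u_1\dd x+\iint v^p\psi\dd x\dd s\Big),\qquad
\beta=t^{-n-1}\Big(\eps\int v_1\dd x+\iint u^q\psi\dd x\dd s\Big),
\]
where the time integrals run over $s>0$. Testing the two equations with $\psi$ and using H\"older's inequality gives $\alpha\lesssim t^{-2}\beta^{1/q}$ and $\beta\lesssim t^{-2}\alpha^{1/p}$. Thus $\alpha\lesssim t^{-2p(q+1)/(pq-1)}$, and $A(t)\le t^{n+1}\alpha\lesssim t^{a_*}$. The bound for $B$ is symmetric.
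\end{proof}

For global solutions, the front inequalities improve these bounds. In the next lemma, $\eps$ is fixed and constants may depend on it.

\begin{lemma}\label{Lem:loop}
Assume that $T_\eps=\infty$. Let $\vartheta,\vartheta'\in\{\frac12,1\}$, and let $a\in\R$ satisfy
\[
g_p^{\vartheta'}\big(g_q^\vartheta(a)\big)\ge a.
\]
Then $A(t)\lesssim t^a$ for $t\ge1$.
\end{lemma}

\begin{proof}
We first show that $pq>4$. Since $A$ and $B$ are bounded from below, Lemma~\ref{Lem:test} forces $a_*,b_*\ge0$. Hence
\[
m(pq-1)\ge\max\{p,q\}+1\ge\sqrt{pq}+1,
\]
so that $\sqrt{pq}\ge1+1/m\ge2$. The value $pq=4$ is possible only if $n=3$ and $p=q=2$. In that case $a_*=0$, so $A$ is bounded. But \eqref{step} with $\vartheta=1$ gives $N_v(t)\gtrsim1/t$, a contradiction.

Let $Z(t)=t^{-a}A(t)$. Combining \eqref{step} with its counterpart and using the hypothesis on $a$, we obtain
\[
Z(t)\ge\kappa\,Z\big(\delta_1t^{\vartheta\vartheta'}\big)^{pq},\qquad t\ge t_1,
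\]
for some $\kappa>0$, $\delta_1\in(0,1)$, and $t_1\ge1$. Put $Y=\kappa^{1/(pq-1)}Z$. Starting from any $s_0\ge t_1$, define $s_{i+1}=(s_i/\delta_1)^{1/(\vartheta\vartheta')}$. Then
\[
\log Y(s_i)\ge(pq)^i\log Y(s_0),\qquad \log s_i=O(4^i).
\]
By Lemma~\ref{Lem:test}, $\log Y(s_i)\le C(s_0)4^i$. As $pq>4$, we conclude that $Y(s_0)\le1$. Thus $Z$ is bounded.
\end{proof}

\section{Critical curves and the lifespan}\label{Sec:main}

In the two blow-up proofs below, constants may again depend on $\eps$.

\subsection{Two strongly damped equations}
Interchanging the components if necessary, we may assume $p\ge q$.

\begin{theorem}\label{Thm:both}
Let $n\in\{2,3\}$, $c_1,c_2>0$, $\nu_1,\nu_2>0$, and $p\ge q>1$. Small data global existence holds for \eqref{system} if and only if
\begin{equation}\label{C}
3p(mq-1)>2(n+1)\qquad\text{and}\qquad p(3mq+2m-3)>4n+2.
\end{equation}
If \eqref{C} fails, then $T_\eps<\infty$ for all positive data and all $\eps>0$.
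\end{theorem}

\begin{proof}
Set $b_0=g_q^{1/2}(0)=n+\frac12-\frac32mq$. By \eqref{g}, the two conditions in \eqref{C} state that
\[
g_p^1(b_0)<0\qquad\text{and}\qquad g_p^{1/2}(b_0)<0.
\]

\noindent\emph{Global existence.} The first condition implies $mq>1$, and so $mp>1$. Hence $G_1(0)=\max\{0,b_0\}$ and $G_2(0)=\max\{0,g_p^{1/2}(0)\}$.

If $b_0\ge0$, choose $b>b_0$ so close to $b_0$ that $G_2(b)=0$. Then choose $a>0$ so small that $G_1(a)<b$. If $b_0<0$, then $g_p^{1/2}(0)\le b_0<0$ because $p\ge q$. In this case $G_1$ and $G_2$ both vanish near zero, and we take $a=b>0$ small. Either way \eqref{feasible} holds, and Proposition~\ref{Prop:global} applies.

\smallskip
\noindent\emph{Blow-up.} Let $g_p^{\vartheta}(b_0)\ge0$ for some $\vartheta\in\{\frac12,1\}$, and suppose that $T_\eps=\infty$. Lemma~\ref{Lem:loop} with $a=0$ shows that $A$ is bounded. On the other hand, $A\gtrsim1$ and \eqref{step} give $B(t)\gtrsim t^{b_0}$ for large $t$. The counterpart of \eqref{step} then yields
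\[
tN_v(t)\gtrsim t^{g_p^\vartheta(b_0)}\ge1.
\]
Thus $A(t)\to\infty$, a contradiction.
\end{proof}

The curve does not depend on the speeds or on the size of the viscosities. In $\{p\ge q\}$, its two arcs meet at $(p,q)=(3,17/9)$ if $n=3$ and at $(4,3)$ if $n=2$. The blow-up argument used \eqref{step} only with $\vartheta\in\{\frac12,1\}$, so it is valid for all $\nu_1,\nu_2\ge0$ and without the ordering of $p$ and $q$.

\subsection{One undamped and one strongly damped equation}

\begin{theorem}\label{Thm:one}
Let $n\in\{2,3\}$, $c_1,c_2>0$, $\nu_1=0<\nu_2$, and $p,q>1$. Small data global existence holds for \eqref{system} if and only if
\begin{equation}\label{M}
m(pq-1)>p+2+\frac1q,\qquad p(mq+m-1)>n+2+\frac2q,\qquad 3q(mp-1)>2(n+1).
\end{equation}
If \eqref{M} fails, then $T_\eps<\infty$ for all positive data and all $\eps>0$.
\end{theorem}

\begin{proof}
Set $a_0=m-1/q$ and $b_0=n-mq$, so that $g_q^0\equiv b_0=g_q^1(a_0)$. The three conditions in \eqref{M} state that
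\[
g_p^1(b_0)<a_0,\qquad g_p^{1/2}(b_0)<a_0,\qquad g_q^1\big(g_p^{1/2}(0)\big)<0.
\]

\noindent\emph{Global existence.} The first condition implies $mq>1$, that is, $a_0>0$. The third implies $mp>1$. If $b_0\ge0$, then $G_1(a_0)=b_0$ and $G_2(b_0)<a_0$. Thus \eqref{feasible} holds with $a=a_0$ and $b$ slightly larger than $b_0$.

If $b_0<0$, take $a=2m-(n+1)/q>0$. Then $g_q^1(a)=0$, and so $G_1(a)=0$. The third condition gives $g_p^{1/2}(0)<a$. Since $mp>1$, it follows that $G_2(0)<a$. Now \eqref{feasible} holds for small $b>0$. In both cases, Proposition~\ref{Prop:global} applies.

\smallskip
\noindent\emph{Blow-up.} If the third condition fails, we use the blow-up argument of Theorem~\ref{Thm:both} with the components interchanged. Otherwise, let $g_p^\vartheta(b_0)\ge a_0$ for some $\vartheta\in\{\frac12,1\}$, and suppose that $T_\eps=\infty$. Since $b_0=g_q^1(a_0)$, Lemma~\ref{Lem:loop} gives
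\begin{equation}\label{Aupper}
A(t)\lesssim t^{a_0}.
\end{equation}
As $\theta_1=0$, \eqref{step} yields $B(t)\gtrsim t^{b_0}$ for large $t$. Its counterpart then gives $tN_v(t)\gtrsim t^{a_0}$, so that $\int_\ell^{2\ell}N_v\dd s\gtrsim\ell^{a_0}$ for large $\ell$.

Because $1-mq+qa_0=0$, every term with large $\ell$ in the sum \eqref{low2} is $\gtrsim1$. Hence $tN_u(t)\gtrsim t^{b_0}\log t$, and consequently $B(t)\gtrsim t^{b_0}\log t$. Using the counterpart of \eqref{step} once more, we arrive at
\[
A(t)\gtrsim t^{g_p^\vartheta(b_0)}(\log t)^p\ge t^{a_0}(\log t)^p,
\]
which contradicts \eqref{Aupper}.
\end{proof}

The first inequality in \eqref{M} is one of the two inviscid conditions in \eqref{DGM}. Along the corresponding arc, damping the second equation therefore does not move the threshold.

\subsection{The lifespan}
Let $H_1=G_2\circ G_1$ and $H_2=G_1\circ G_2$. The iterates $H_j^i(0)$ are nondecreasing in $i$, and $H_j$ is affine with slope $pq$ for large arguments. The limits
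\begin{equation}\label{gamma}
\gamma_j=\lim_{i\to\infty}(pq)^{-i}H_j^i(0),\qquad \gamma=\max\{\gamma_1,\gamma_2\}
\end{equation}
therefore exist. Moreover, $\gamma_j>0$ exactly when the sequence $H_j^i(0)$ is unbounded. In that case, $\gamma_j$ can be computed from finitely many iterates.

\begin{theorem}\label{Thm:lifespan}
Let $n\in\{2,3\}$, $c_1,c_2>0$, $\nu_1,\nu_2\ge0$, and $p,q>1$. For all positive data,
\[
\lim_{\eps\searrow0}\frac{\log T_\eps}{\log(1/\eps)}=\frac1\gamma\in(0,\infty].
\]
For arbitrary data in $C_c^\infty(\R^n)$, the lower limit is at least $1/\gamma$.
\end{theorem}

\begin{proof}
\noindent\emph{Lower bound.} Fix $\bar\gamma>\gamma$ and set $T=\eps^{-1/\bar\gamma}$. By \eqref{gamma}, we can choose $I$ such that
\begin{equation}\label{chooseI}
H_j^{I+1}(0)-H_j^I(0)<\bar\gamma\big((pq)^{I+1}-(pq)^I\big),\qquad j=1,2.
\end{equation}
For small $\eta>0$, we define two chains of functions. The $j$th chain has $\eps^{1-\eta}\Psi_{j,\eta}$ as its term number $0$. Each term is followed by its successor according to the rules
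\[
\eps^\kappa\Psi_{1,a}\ \longmapsto\ \eps^{q\kappa-\eta}\,\Psi_{2,\,G_1(a)+\eta},\qquad
\eps^\kappa\Psi_{2,b}\ \longmapsto\ \eps^{p\kappa-\eta}\,\Psi_{1,\,G_2(b)+\eta}.
\]
Term number $2i$ of the $j$th chain has the form $\eps^{\kappa_i}\Psi_{j,a_i}$. Here $a_i$ is nondecreasing in $i$, and $(\kappa_i,a_i)\to((pq)^i,H_j^i(0))$ as $\eta\to0$. By \eqref{compare} and \eqref{chooseI}, we can fix $\eta$ so small that, in both chains and for all $\eps\le1$, term number $2I+2$ is bounded by a constant times term number $2I$.

Take the terms numbered $0,\ldots,2I+1$ in both chains. Let $\bar u$ be the sum of those involving a weight $\Psi_{1,\cdot}$, and let $\bar v$ be the sum of the others. By Proposition~\ref{Prop:lin}, $\calK_1\bar v^{\,p}$ is bounded by $C\eps^\eta$ times the sum of the successors of the terms of $\bar v$. Each such successor is either a term of $\bar u$ or has number $2I+2$. Therefore
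\[
\eps|u^{\rm lin}|+\calK_1\bar v^{\,p}\lesssim\eps^\eta\bar u,
\]
and likewise for the other component. Thus \eqref{super} holds for small $\eps$, and $T_\eps\ge\eps^{-1/\bar\gamma}$.

\smallskip
\noindent\emph{Upper bound.} Let the data be positive and $\eps\le1$. By symmetry, we may assume $\gamma=\gamma_1>0$. Suppose that $A(t)\gtrsim\eps^\kappa t^a$, with $\kappa\ge1$, for all $t<T_\eps$ beyond a threshold independent of $\eps$. Then \eqref{step} and $A,B\gtrsim\eps$ give
\[
B(t)\gtrsim\eps^{q\kappa}t^{G_1(a)}
\]
beyond another such threshold. Starting from $A\gtrsim\eps$ and alternating this implication with its counterpart, we obtain for every fixed $i$ that
\[
A(t)\gtrsim\eps^{(pq)^i}t^{H_1^i(0)}.
\]
Take $i$ so large that $H_1^i(0)>a_*$. Comparison with Lemma~\ref{Lem:test} gives
\[
T_\eps\lesssim\eps^{-(pq)^i/(H_1^i(0)-a_*)}.
\]
Letting first $\eps\searrow0$ and then $i\to\infty$ completes the proof.
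\end{proof}

\begin{remark}[On the lifespan exponent]
We have $\gamma>0$ whenever $(p,q)$ lies outside the closure of the existence region. Indeed, if $\gamma=0$, the iteration converges to a pair with $a=G_2(b)$ and $b=G_1(a)$. From $a\ge g_p^1(b)$ and $b\ge g_q^1(a)$, we get $a\le a_*<2m$ and $b\le b_*<2m$. The quantities $g_p^\vartheta(b)$ and $g_q^\vartheta(a)$ are then strictly decreasing in $p$ and $q$. After any increase of both powers, \eqref{feasible} thus holds for $(a+\eta,b+\eta)$ with small $\eta>0$.

As an example, let $n=3$, $\nu_1,\nu_2>0$, and $(p,q)=(3,3/2)$. Then $H_1(0)=7/4$, and $H_1(a)+\frac27=\frac92(a+\frac27)$ for $a\ge7/4$. This gives $\gamma_1=19/42$, while $\gamma_2=\gamma_1/3$. Hence $T_\eps=\eps^{-42/19+o(1)}$ for positive data. On the critical curve itself, we have proved blow-up but have not determined the precise size of the lifespan.
\end{remark}

\appendix
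\section{Proof of Lemma~\ref{Lem:sub}}\label{App}

For $\operatorname{Re}z>-1/\nu$, set $\phi(z)=z(1+\nu z)^{-1/2}$. Since
\[
2\phi'(z)=(1+\nu z)^{-1/2}+(1+\nu z)^{-3/2},
\]
we have
\begin{equation}\label{levy}
\phi(z)=\int_0^\infty(1-e^{-zy})\,h(y)\dd y,\qquad h(y)=\frac{e^{-y/\nu}}{2\sqrt{\pi\nu}\,y^{3/2}}\Big(1+\frac{2y}\nu\Big).
\end{equation}
Thus $\phi$ is a Bernstein function with $\phi(0)=0$. For every such function and every $\sigma>0$, $e^{-\sigma\phi}$ is the Laplace transform of a probability measure $\mu_\sigma$ on $[0,\infty)$; see~\cite[Theorem~5.2]{SSV}. The Laplace transform of a positive measure is singular at its abscissa of convergence, so this identity extends to $\operatorname{Re}z>-1/\nu$. We define
\[
k(t,\sigma)=\frac1\nu\int_{[0,t]}e^{-(t-y)/\nu}\,\mu_\sigma(\textup{d}y)\ge0.
\]
Its Laplace transform in $t$ is $(1+\nu z)^{-1}e^{-\sigma\phi(z)}$.

\smallskip
\noindent\emph{The pointwise bound.} For $\sigma\le1$, the bound in \eqref{sub} follows from
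\[
k(t,\sigma)\le\frac1\nu\, e^{-t/(2\nu)}\,e^{-\sigma\phi(-1/(2\nu))}\lesssim e^{-t/(2\nu)}.
\]
Next, let $|\eta|\le1/(2\nu)$ and $\omega\in\R$. By \eqref{levy},
\[
\operatorname{Re}\phi(\eta+i\omega)-\phi(\eta)=\int_0^\infty e^{-\eta y}(1-\cos\omega y)\,h(y)\dd y\gtrsim\min\{\omega^2,|\omega|^{1/2}\},
\]
as one sees by restricting the integral to $y\le\min\{1,1/|\omega|\}$. Also, $\phi(\eta)\ge\eta-C\eta^2$. The Laplace inversion integral along $\operatorname{Re}z=\eta$ therefore converges absolutely for $\sigma>0$. It shows that $k$ is continuous and that
\[
k(t,\sigma)\lesssim\sigma^{-1/2}\exp\big(\eta(t-\sigma)+C\eta^2\sigma\big),\qquad\sigma\ge1.
\]
Choose $\eta=-\eta_0(t-\sigma)/(1+t+\sigma)$ with a small $\eta_0>0$. The exponent is then at most
\[
-\frac{\eta_0}{2}\,\frac{(t-\sigma)^2}{1+t+\sigma}.
\]
If $\sigma\ge t/2$, then $\sigma\sim1+t+\sigma$ and the bound follows. If $\sigma<t/2$, the exponent is at most a negative multiple of $1+t+\sigma$. The missing prefactor is then absorbed by decreasing $c_0$.

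\smallskip
\noindent\emph{The representation.} For $z>0$ and $\xi\in\R^n$, Fubini's theorem gives
\[
\int_0^\infty e^{-zt}\int_0^\infty k(t,\sigma)\frac{\sin(\sigma|\xi|)}{|\xi|}\dd\sigma\dd t
=\frac1{(1+\nu z)(\phi(z)^2+|\xi|^2)}=\frac1{z^2+(1+\nu z)|\xi|^2}.
\]
The right-hand side is the Laplace transform of $\widehat K(\cdot,\xi)$. Uniqueness of the Laplace and Fourier transforms yields the identity in \eqref{sub}. \qed

\end{document}
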